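\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28truemm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Stickelberger elements and the plus component]{On Stickelberger elements and the units and class groups of totally real fields}
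\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The plus component of the equivariant Tamagawa number conjecture for $\mathbb{G}_m$ predicts that Rubin--Stark elements govern the class groups of totally real abelian extensions. We prove an exact formula for the residues, at auxiliary primes, of the $p$-adic counterparts of these elements. It involves only partial zeta values and power residue symbols. Under a local condition, we also compute all the Fitting ideals of the class group from partial zeta values. Neither Stark's conjecture, Leopoldt's conjecture, nor the vanishing of a $\mu$-invariant is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Leading terms of Artin $L$-functions are expected to determine the Galois structure of units and class groups. The equivariant Tamagawa number conjecture for $\mathbb{G}_m$ (the eTNC) of Burns and Flach \cite{BF} makes this expectation precise. For an abelian CM-extension it splits, away from $2$, into two components. Building on Dasgupta and Kakde \cite{DK}, Atsuta and Kataoka \cite{AK} proved the minus component under mild hypotheses, and Bullach, Burns, Daoud, and Seo \cite{BBDS} proved it in general.

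The plus component concerns an abelian extension $H/F$ of totally real fields. Put $d=[F:\Q]$. The conjecture predicts an element in a $d$-th exterior power of the units of $H$, the Rubin--Stark element \cite{Ru}, whose values on linear forms generate a Fitting ideal attached to the class group \cite{BKS}. For $F=\Q$ this element is a cyclotomic unit. Its residues at auxiliary primes are explicit, and this is how Thaine \cite{Th} and Kolyvagin \cite{Ko} control real class groups.

For $F\neq\Q$ no general construction is known. The recent algebraicity theorem of Radchenko and Wheeler \cite{RW} concerns characters of mixed signature of real quadratic fields. Sakamoto \cite{Sak}, Burns and Sano \cite{BS}, and Atsuta \cite{At} obtained substitutes with $p$-adic coefficients from the $p$-adic $L$-function. These are defined through determinants of Galois cohomology, and as far as we know no formula for their residues has been given.

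The main theorem of this paper is such a formula. The notation is explained in \S\ref{ss:form}. Briefly, $p$ is an odd prime, and $R$, $E$, $U$, $\Cl$ are the $\chi$-components of the group ring, the global units, the semi-local units, and the class group of $H$. The element $\theta\in R$ is the equivariant $p$-adic $L$-value at $s=1$. The $\delta_I$ are finite sums of partial zeta values, and the $\lambda_j$ are discrete logarithms at auxiliary primes $(a_j)$.

\begin{thm}\label{thm:main}
Let $\chi$ be a non-trivial character of the prime-to-$p$ part of $\Gal(H/F)$. Let $k\geq1$ and $\alpha=(\alpha_1,\dots,\alpha_k)\in U^k$. There is a unique element $\eta_\alpha\in\bigcap_R^kE$ such that
\begin{equation}\label{eq:main}
\eta_\alpha(\lambda_1\wedge\dots\wedge\lambda_k)\equiv\sum_{I\subset\{1,\dots,k\}}\delta_I\prod_{j\notin I}\lambda_j(a_j)\pmod{p^n}
\end{equation}
for every $n\geq 1$ and every $\alpha$-system of level $n$. It has the following properties.
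\begin{itemize}
\item[(1)] For $h_1,\dots,h_k\in\Hom_R(U,R)$, we have
\[
\eta_\alpha\big((h_1\circ\loc)\wedge\dots\wedge(h_k\circ\loc)\big)=\theta\cdot\det(h_i(\alpha_j))_{i,j}.
\]
\item[(2)] The values of $\eta_\alpha$ lie in $\Fitt^0_R(\Cl)$, so they annihilate $\Cl$.
\item[(3)] If $\alpha$ is an $R$-basis of $U$, then $k=d$ and the values of $\eta_\alpha$ generate $\Fitt^0_R(\Cl)$.
\end{itemize}
\end{thm}

There is no condition on the ramification of $p$ in $H/\Q$. For $k=1$, the element $\eta_\alpha$ lies in $E$, and \eqref{eq:main} computes its $p^n$-th power residue symbols. If $p\nmid[H:F]$, then (3) says that $R\eta_\alpha$ has index $\#\Cl$ in $\bigwedge_R^dE$. This is the analogue of the Gras conjecture.

The second theorem involves no units.

\begin{thm}\label{thm:Fitt}
Let $\chi$ be as above and suppose that $U$ is $\Z_p$-torsion-free. For all $i\geq0$ and $n\geq1$, the image of $\Fitt_R^i(\Cl)$ in $R/p^n$ is generated by the elements $\delta_Q$, where $Q$ runs over the systems of level $n$ having at most $i$ non-principal primes.
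\end{thm}

When $p\nmid[H:F]$, these ideals determine $\Cl$ up to isomorphism. Theorem \ref{thm:Fitt} is a counterpart for real class groups of Kurihara's results \cite{Ku} on minus class groups.

\begin{rem}
These results fall short of the plus component of the eTNC. The element $\eta_\alpha$ has $p$-adic coefficients. We do not prove that a normalization of it is rational, and we do not compare it with complex leading terms. The prime $2$ and the component $\chi=1$ are not treated.

The expected comparison is as follows. For $k=d$, property (1) says that the $p$-adic regulator of $\eta_\alpha$ is $\theta$ times that of $\alpha$. Up to a local factor, this is the identity that the $p$-adic Stark conjecture (\cite[Chapter VI]{Ta}, \cite{So}) predicts for the Rubin--Stark element. Under Leopoldt's conjecture, (1) characterizes $\eta_\alpha$.
\end{rem}

\subsection{The formulation}\label{ss:form}

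\subsubsection{Notation}
Put $G=\Gal(H/F)$, and let $G'$ be its prime-to-$p$ part. We fix a non-trivial character $\chi:G'\to\overline{\Q}_p^\times$. Let $R=\Z_p[G]^\chi$ be the corresponding direct factor of $\Z_p[G]$; it is a local ring. For a $G'$-module $M$, we write $M^\chi$ for the corresponding direct factor of its $p$-adic completion. Modules are written additively.

Let $S$ be a finite set of finite primes of $F$ containing the $p$-adic primes and those ramified in $H$. We put
\[
E=(\mathcal{O}_H^\times)^\chi,\qquad U=\Big(\prod_{v\in S}\prod_{w\mid v}\mathcal{O}_{H_w}^\times\Big)^\chi,\qquad \Cl=\Cl_H^\chi,
\]
and write $\loc:E\to U$ for the natural map. The module $E$ is $\Z_p$-free. Since $\chi\neq1$, both $E[1/p]$ and $U[1/p]$ are free of rank $d$ over $R[1/p]$. The torsion of $U$ is the $\chi$-component of the group of $p$-power roots of unity in $\prod_{v\in S}\prod_{w\mid v}H_w$. See \cite[\S2.6]{AK} for the cohomological triviality of $U$, which together with torsion-freeness makes $U$ free.

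For an $R$-module $M$, put $M^*=\Hom_R(M,R)$ and $\bigcap_R^kM=(\bigwedge_R^kM^*)^*$. Given $n\geq1$, we always write $N=p^n$ and $R_n=R/N$. The reciprocity map $\rec$ sends uniformizers to arithmetic Frobenius elements.

\subsubsection{The Stickelberger element}
Let $K/F$ be abelian with $K/H$ a pro-$p$ extension, and put $R_K=\Z_p[[\Gal(K/F)]]^\chi$. Suppose that $K$ is a number field, and let $K_\infty$ be its cyclotomic $\Z_p$-extension. Let $\Sigma\supset S$ be a finite set of finite primes containing those ramified in $K$.

By Deligne--Ribet \cite{DR} and Cassou-Nogu\`es \cite{CN}, there is an element $\theta_\Sigma(K_\infty)\in R_{K_\infty}$ such that
\[
\rho\chi_{\rm cyc}^m(\theta_\Sigma(K_\infty))=L_\Sigma(\rho,1-m)
\]
for all finite order characters $\rho$ extending $\chi$ and all positive multiples $m$ of $p-1$. It is integral because $\chi\neq1$, and it is a non-zero-divisor. It is compatible with restriction in $K$. Adding a prime $\fq$ to $\Sigma$ multiplies it by $1-\mathrm{N}(\fq)^{-1}\varphi_\fq$, where $\varphi_\fq$ is the Frobenius.

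We write $\theta_\Sigma(K)$ for its image in $R_K$, and put $\theta=\theta_S(H)$. For $m=(p-1)p^{n-1}$ we have $\chi_{\rm cyc}^m\equiv1\pmod N$. Therefore, in terms of partial zeta functions,
\begin{equation}\label{eq:zeta}
\theta_\Sigma(K)\equiv\Big(\sum_{\sigma\in\Gal(K/F)}\zeta_\Sigma(\sigma,1-m)\,\sigma\Big)^\chi\pmod N.
\end{equation}

\subsubsection{Auxiliary primes}

\begin{defn}\label{defn:system}
A \emph{system of level $n$} is a sequence $Q=(\fQ_j,\psi_j)_{1\leq j\leq k}$, with $k\geq0$, satisfying the following.
\begin{itemize}
\item[(S1)] The $\fQ_j$ are primes of $H$ above distinct primes $\fq_j\notin S$ of $F$ that split completely in $H(\mu_N)$.
\item[(S2)] Each $\psi_j:G_F\to\Z/N$ is a character unramified outside $\fq_j$. It is surjective on the inertia group at $\fq_j$, and trivial on the decomposition group at $\fq_i$ for $i\neq j$.
\end{itemize}
\end{defn}

We also write $Q$ for the set $\{\fq_1,\dots,\fq_k\}$. Let $H_Q$ be the compositum of $H$ and the fields cut out by the $\psi_j$. Then $\Gal(H_Q/F)=G\times\Delta$, where $\Delta\simeq(\Z/N)^k$ is generated by the inertia groups at $Q$. Write $\theta_{S\cup Q}(H_Q)=\sum_{\tau\in\Delta}\theta_\tau\tau$ with $\theta_\tau\in R$, and define
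\[
\delta_Q=\sum_{\tau\in\Delta}\psi_1(\tau)\cdots\psi_k(\tau)\,\theta_\tau\in R_n.
\]
By \eqref{eq:zeta}, this is an explicit sum of partial zeta values. We write $\delta_I$ for the element attached to the subsystem indexed by $I\subset\{1,\dots,k\}$. Thus $\delta_\emptyset=\theta$.

For an idele $x$ of $H$, in particular for $x\in H^\times$, we put
\[
\lambda_j(x)=\Big(\sum_{\sigma\in G}\psi_j(\rec_{\fQ_j}(\sigma x))\,\sigma^{-1}\Big)^\chi\in R_n.
\]
This map is $G$-linear. On units at $\fQ_j$, the map $\psi_j\circ\rec_{\fQ_j}$ is a discrete logarithm modulo $\fQ_j$.

\begin{defn}
Let $\alpha\in U^k$. An \emph{$\alpha$-system of level $n$} is a system of length $k$ in which each $\fQ_j$ is principal, together with generators $a_j$ of $\fQ_j$ such that $a_j=\alpha_j$ in $U/N$ and $\lambda_i(a_j)=0$ for $i\neq j$.
\end{defn}

Such systems always exist, as shown in \S\ref{s:proof}. The left hand side of \eqref{eq:main} is computed by lifting each $\lambda_j|_E$ to $E^*$. Lifts exist by Lemma \ref{lem:dual}, and they are unique modulo $N$.

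\subsection{Outline and organization}

The minus component enters through the equivariant main conjecture, which Johnston and Nickel \cite{JN} deduced from \cite{DK}. In \S\ref{s:constr} we use it to present the $\chi$-component of $\Gal(H^{\rm ab}/H)$, and we define $\eta_\alpha$ by minors of the presentation.

In \S\ref{s:der} we express $\delta_Q$ as a bordered determinant whose extra columns are the Frobenius elements of the $\fQ_j$. This computation is modeled on the refined class number formulas of Gross \cite{Gr}, Darmon \cite{Da}, Mazur--Rubin \cite{MR}, and Sano \cite{San}, and on their derivation from the eTNC in \cite{BKS}. The key additional step is to take the $\fQ_j$ principal. Their Frobenius elements then lie in the subgroup generated by inertia above $S$. The bordered matrix therefore sees the class group and the global units, although the $p$-adic $L$-function itself describes the $S$-ramified Galois group.

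In \S\ref{s:primes} we construct auxiliary primes, and in \S\ref{s:proof} we prove the two theorems.

\section{Construction of the units}\label{s:constr}

\subsection{Galois modules and the main conjecture}

Let $K/F$ be abelian with $K/H$ pro-$p$. Let $\Sigma\supset S$ be a possibly infinite set of finite primes containing those ramified in $K$. We write $X_\Sigma(K)$ for the $\chi$-component of the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $\Sigma$. The class of $\sigma\in G_K$ is denoted by $[\sigma]$.

\begin{lem}\label{lem:coinv}
\begin{itemize}
\item[(1)] For $H\subset K_0\subset K$, we have $X_\Sigma(K)_{\Gal(K/K_0)}\simeq X_\Sigma(K_0)$.
\item[(2)] There is a cocycle $\kappa:G_F\to X_\Sigma(K)$ such that, for every such $K_0$ and every $\sigma\in G_{K_0}$, the image of $\kappa(\sigma)$ in $X_\Sigma(K_0)$ is $[\sigma]$.
\end{itemize}
\end{lem}

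\begin{proof}
(1) The group $G'$ acts trivially on $H_i(\Gal(K/K_0),\Z_p)$, so these groups have zero $\chi$-component. Apply the five-term exact sequence in homology.

(2) Take $g\in G_F$ whose image in $G$ lies in $G'\setminus\Ker\chi$. Then $g-1$ is a unit of $R_K$. The map $\sigma\mapsto[g\sigma g^{-1}\sigma^{-1}]$ is a cocycle, and for $\sigma\in G_{K_0}$ its image in $X_\Sigma(K_0)$ is $(g-1)[\sigma]$. Divide it by $g-1$. (The same device is used with complex conjugation in \cite{DK} and \cite{AK}.)
\end{proof}

\begin{thm}[Johnston--Nickel \cite{JN}]\label{thm:MC}
Suppose that $K$ is a number field and $\Sigma$ is finite. Then $X_\Sigma(K_\infty)$ is a finitely generated torsion $R_{K_\infty}$-module of projective dimension at most one, and its Fitting ideal is generated by $\theta_\Sigma(K_\infty)$.
\end{thm}

This is the $\chi$-component of the abelian equivariant main conjecture, which refines the theorem of Wiles \cite{Wi}. The usual statement concerns a perfect complex whose cohomology groups are the $\Sigma$-ramified Iwasawa module and $\Z_p$. It takes the above form because $\Z_p^\chi=0$ and the Iwasawa module has no non-zero finite submodule.

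\subsection{A presentation}\label{ss:pres}

Put $\Lambda=R_{H_\infty}$ and $X=X_S(H)$. When $\Sigma$ is the set of all finite primes, we write $\cX=X_\Sigma(H)$ and $\cX_\infty=X_\Sigma(H_\infty)$. For $\fq\notin S$, put $U_\fq=(\prod_{w\mid\fq}\mathcal{O}_{H_w}^\times)^\chi$, and let $U'=\prod_{\fq\notin S}U_\fq$. Class field theory gives an exact sequence
\begin{equation}\label{eq:CFT}
0\to E\to U\times U'\xrightarrow{\rec}\cX\to\Cl\to0,
\end{equation}
and $X=\cX/\rec(U')$.

For each $\fq\notin S$, choose a decomposition group in $G_F$. In it choose a Frobenius lift $\varphi_\fq$ and a lift $\tau_\fq$ of a generator of tame inertia. Let $g_\fq\in U_\fq$ correspond to $\tau_\fq$ under local reciprocity. It generates $U_\fq\simeq R/(\varphi_\fq-\mathrm{N}(\fq))$.

By Theorem \ref{thm:MC}, there is an exact sequence
\[
0\to\Lambda^s\xrightarrow{\bA}\Lambda^s\to X_S(H_\infty)\to0,\qquad\det\bA=\theta_S(H_\infty),
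\]
with $s\geq1$. Lift the surjection to a homomorphism $e:\Lambda^s\to\cX_\infty$. The kernel of $\cX_\infty\to X_S(H_\infty)$ is the closed submodule generated by the $[\tau_\fq]$. It is therefore the image of the compact module $\prod_{\fq\notin S}\Lambda$. So we can choose linear forms $\bw_\fq:\Lambda^s\to\Lambda$ with
\begin{equation}\label{eq:rel}
e(\bA y)=\sum_{\fq\notin S}\bw_\fq(y)[\tau_\fq]\qquad(y\in\Lambda^s).
\end{equation}
Passing to coinvariants, we obtain
\[
A:R^s\to R^s,\qquad e:R^s\to\cX,\qquad w:R^s\to U',
\]
where $w(y)=(\bw_\fq(y)g_\fq)_\fq$. We have $\det A=\theta$ and $\Cok A\simeq X$.

If $\tau_\fq$ is replaced by $\sigma\tau_\fq^b\sigma^{-1}$ with $\sigma\in G_F$ and $b\in\widehat{\Z}^\times$, then $[\tau_\fq]$ and $g_\fq$ are multiplied by $b\sigma$. Dividing $\bw_\fq$ by this unit preserves \eqref{eq:rel} and leaves $w$ unchanged. We make such replacements freely.

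\begin{prop}\label{prop:pres}
The following sequence is exact:
\[
R^s\xrightarrow{(A,-w)}R^s\oplus U'\xrightarrow{e+\rec}\cX\to0.
\]
\end{prop}

\begin{proof}
Let $T$ be a finite set of primes disjoint from $S$. The module $X_{S\cup T}(H_\infty)$ is generated by the image of $e$ and the $[\tau_\fq]$ for $\fq\in T$. The columns of
\[
\begin{pmatrix}\bA&0\\-(\bw_\fq)_{\fq\in T}&\operatorname{diag}(\varphi_\fq-\mathrm{N}(\fq))\end{pmatrix}
\]
are relations among these generators. The determinant is a unit times $\theta_{S\cup T}(H_\infty)$.

By Theorem \ref{thm:MC}, the module of all relations is free of rank $s+\#T$, and the determinant of a basis is also a unit times this non-zero-divisor. Hence the displayed columns generate all relations. Taking coinvariants gives an exact sequence
\[
R^s\to R^s\oplus\prod_{\fq\in T}U_\fq\to X_{S\cup T}(H)\to0.
\]
The modules are compact, so the limit over $T$ is exact.
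\end{proof}

\subsection{The element $\eta_\alpha$}\label{ss:eta}

\begin{lem}\label{lem:dual}
The ring $R_n$ is self-injective. The functor $(-)^*$ is exact on finitely generated $\Z_p$-free $R$-modules $Y$, and for such $Y$ the map $Y^*\to\Hom_R(Y,R_n)$ is surjective.
\end{lem}

\begin{proof}
Send $h$ to the map $x\mapsto\sum_{\sigma\in G}h(\sigma x)\sigma^{-1}$. On $R$-modules this identifies $\Hom_{\Z_p}(-,\Z_p)$ with $\Hom_R(-,R)$, and $\Hom(-,\Z/N)$ with $\Hom_R(-,R_n)$. All the assertions follow.
\end{proof}

Fix $\alpha\in U^k$. By Proposition \ref{prop:pres}, we can choose $v_j\in R^s$ and $r_j\in U'$ with
\begin{equation}\label{eq:v}
e(v_j)=\rec(\alpha_j)+\rec(r_j).
\end{equation}
For $(y,c)\in R^s\oplus R^k$, define
\[
D(y,c)=Ay-\sum_jc_jv_j\in R^s,\qquad\Phi(y,c)=\Big(\sum_jc_j\alpha_j,\ \sum_jc_jr_j-w(y)\Big)\in U\times U'.
\]
Then $\rec\circ\Phi=-e\circ D$. By \eqref{eq:CFT}, $\Phi$ maps $M=\Ker D$ into $E$.

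For linear forms $f_1,\dots,f_k$ on $R^{s+k}$, let $\det(D;f_1,\dots,f_k)$ be the determinant of the matrix obtained by appending the rows $f_i$ to $D$.

\begin{lem}\label{lem:det}
This determinant depends only on the restrictions $f_i|_M$. This holds both for $R$-valued and for $R_n$-valued forms.
\end{lem}

\begin{proof}
We must show that it vanishes if some $f_i$ kills $M$. Suppose first that the forms are $R$-valued. Over each field factor of $R[1/p]$, the form $f_i$ kills the kernel of $D$, so it is a combination of the rows of $D$. Hence the determinant is zero.

The module $R^{s+k}/M$ is $\Z_p$-free. By Lemma \ref{lem:dual}, an $R_n$-valued form killing $M$ lifts to an $R$-valued form killing $M$. This reduces the second case to the first.
\end{proof}

By Lemma \ref{lem:dual}, every element of $M^*$ extends to $R^{s+k}$. So the following makes sense.

\begin{defn}\label{defn:eta}
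We define $\eta_\alpha\in\bigcap_R^kE$ by
\[
\eta_\alpha(f_1\wedge\dots\wedge f_k)=\det(D;\tilde f_1,\dots,\tilde f_k)\qquad(f_i\in E^*),
\]
where $\tilde f_i$ is any extension of $f_i\circ\Phi|_M$ to $R^{s+k}$.
\end{defn}

Its independence of all choices will follow from the uniqueness in Theorem \ref{thm:main}.

\section{Derivatives of the Stickelberger element}\label{s:der}

Fix a system $Q$ of level $n$ and length $k$. Put $q_j=\mathrm{N}(\fq_j)$, $\tau_j=\tau_{\fq_j}$, and $\varphi_j=\varphi_{\fq_j}$. We choose $\tau_j$ and $\varphi_j$ in a decomposition group above $\fQ_j$, with $\psi_j(\tau_j)=1$ and $\psi_j(\varphi_j)=0$. Then $\lambda_j(g_{\fq_j})=1$, so $\lambda_j\circ w$ is the reduction of $\bw_{\fq_j}$ to $R_n$. Let $W$ be the $k\times s$ matrix with rows $\lambda_j\circ w$.

\subsection{A determinant formula}

\begin{prop}\label{prop:der}
Suppose that $x_j\in R^s$ and $b_{ij}\in R$ satisfy
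\begin{equation}\label{eq:frob}
[\varphi_j]=e(x_j)+\sum_ib_{ij}[\tau_i]\quad\text{in }X_{S\cup Q}(H)/N
\end{equation}
for $1\leq j\leq k$. Then
\[
\delta_Q=\det\begin{pmatrix}A&(x_1,\dots,x_k)\\-W&(b_{ij})\end{pmatrix}\quad\text{in }R_n.
\]
\end{prop}

\begin{proof}
Changing $x_j$ and $b_{ij}$ by multiples of $N$, we may assume that \eqref{eq:frob} holds in $X_{S\cup Q}(H)$. Put
\[
K=H_QH_\infty,\qquad\Lambda'=R_K=\Lambda[\Delta],\qquad X'=X_{S\cup Q}(K),\qquad\theta'=\theta_{S\cup Q}(K).
\]
Let $\kappa:G_F\to X'$ be the cocycle of Lemma \ref{lem:coinv}.

Define $\pi:(\Lambda')^{s+k}\to X'$ as follows. On the first $s$ coordinates it lifts the map $\Lambda^s\to X_{S\cup Q}(H_\infty)$ induced by $e$. It sends the $(s+j)$-th basis vector $t_j$ to $\kappa(\tau_j)$. By Lemma \ref{lem:coinv} and Nakayama's lemma, $\pi$ is surjective. Moreover $\Ker\pi$ surjects onto the kernels of the induced maps
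\[
\Lambda^{s+k}\to X_{S\cup Q}(H_\infty),\qquad R^{s+k}\to X_{S\cup Q}(H).
\]

We now write down $s+k$ elements of $\Ker\pi$. The first $s$ are lifts of the relations \eqref{eq:rel}. For the others, note that $\varphi_j\tau_j\varphi_j^{-1}$ and $\tau_j^{q_j}$ differ by wild inertia at $\fq_j$. That group lies in $G_K$ and is killed by $\kappa$. Applying $\kappa$ gives
\[
(1-\tau_j)\kappa(\varphi_j)+(\varphi_j-\nu_j)\kappa(\tau_j)=0,\qquad\nu_j=1+\tau_j+\dots+\tau_j^{q_j-1}.
\]
Choose $z_j\in(\Lambda')^{s+k}$ lifting $(x_j,(b_{ij})_i)$ with $\pi(z_j)=\kappa(\varphi_j)$. Our last $k$ relations are $(1-\tau_j)z_j+(\varphi_j-\nu_j)t_j$.

Let $C$ be the matrix with these $s+k$ columns. By Theorem \ref{thm:MC}, $\det C=u\theta'$ for some $u\in\Lambda'$. In $\Lambda$ we have $\tau_j=1$, so $C$ becomes block triangular. If $\bar u\in\Lambda$ is the image of $u$, we obtain
\[
\theta_S(H_\infty)\prod_j(\varphi_j-q_j)=\bar u\,\theta_S(H_\infty)\prod_j(1-q_j^{-1}\varphi_j).
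\]
Cancelling non-zero-divisors gives $\bar u=\prod_j(-q_j)\equiv(-1)^k\pmod N$.

Next consider the ring homomorphism
\[
\Lambda'\to R_n[\epsilon_1,\dots,\epsilon_k]/(\epsilon_1^2,\dots,\epsilon_k^2),\qquad\sigma\mapsto\sigma|_H\prod_j(1+\psi_j(\sigma)\epsilon_j).
\]
The coefficient of $\epsilon_1\cdots\epsilon_k$ in the image of $\theta'$ is $\delta_Q$. By (S1) and (S2), and since $N$ is odd,
\[
\varphi_j\mapsto1,\qquad\tau_j\mapsto1+\epsilon_j,\qquad\nu_j\mapsto q_j+\tbinom{q_j}{2}\epsilon_j=1.
\]
So the $(s+j)$-th column of $C$ becomes $-\epsilon_jz_j$. The product $\epsilon_1\cdots\epsilon_k$ kills every $\epsilon_j$. Hence $\det C$ maps to $(-1)^k\epsilon_1\cdots\epsilon_k$ times the determinant in the statement. Finally, $u$ maps to a unit with constant term $(-1)^k$. This proves the proposition.
\end{proof}

\subsection{Principal primes}

\begin{prop}\label{prop:cong}
The element of Definition \ref{defn:eta} satisfies \eqref{eq:main} for every $\alpha$-system.
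\end{prop}

\begin{proof}
We compute in $X_{S\cup Q}(H)/N$. For $x\in H_{\fQ_i}^\times$, our choice of $\tau_i$ and $\varphi_i$ gives
\[
\rec_{\fQ_i}(x)=\ord_{\fQ_i}(x)[\varphi_i]+\psi_i(\rec_{\fQ_i}(x))[\tau_i].
\]
For an idele $x$ and $\sigma\in G$, we also have $\rec_{\sigma^{-1}\fQ_i}(x)=\sigma^{-1}\rec_{\fQ_i}(\sigma x)$. The reciprocity law for the principal idele $a_j$ therefore reads
\[
\rec(\alpha_j)+[\varphi_j]+\sum_i\lambda_i(a_j)[\tau_i]=0.
\]
In the same way $\rec(r_j)=\sum_i\lambda_i(r_j)[\tau_i]$. Using \eqref{eq:v}, we obtain
\[
[\varphi_j]=-e(v_j)+\sum_i\big(\lambda_i(r_j)-\lambda_i(a_j)\big)[\tau_i].
\]
Regard $c_j$ as a coordinate form on $R^s\oplus R^k$. Since $\lambda_i(a_j)=0$ for $i\neq j$, Proposition \ref{prop:der} gives
\begin{equation}\label{eq:delta}
\delta_Q=\det(D;\ell_1,\dots,\ell_k),\qquad\ell_j=\lambda_j\circ\Phi-\lambda_j(a_j)c_j.
\end{equation}
The same holds for each subsystem, with the same $v_j$ and $r_j$.

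By Lemma \ref{lem:det}, the left hand side of \eqref{eq:main} is $\det(D;\lambda_1\circ\Phi,\dots,\lambda_k\circ\Phi)$. Substitute $\lambda_j\circ\Phi=\ell_j+\lambda_j(a_j)c_j$ and expand by multilinearity. Consider the determinant with row $\ell_j$ for $j\in I$ and row $c_j$ for $j\notin I$. For $j\notin I$ we may delete the $(s+j)$-th row and column. What remains is the determinant \eqref{eq:delta} for the subsystem indexed by $I$, namely $\delta_I$. This gives \eqref{eq:main}.
\end{proof}

\section{Existence of auxiliary primes}\label{s:primes}

The following is a variant of the Chebotarev argument of Thaine and Kolyvagin. We regard $\cX$ as a direct factor of $\Gal(H^{\rm ab}/H)$.

\begin{prop}\label{prop:Ceb}
Let $(\fQ_j,\psi_j)_{j<k}$ be a system of level $n$. Let $B\subset(H^\times/N)^\chi$ be a finite submodule, $f\in\Hom_R(B,R_n)$, and $\xi\in\cX$. The system can be extended by a pair $(\fQ_k,\psi_k)$ such that $\lambda_k|_B=f$ and the Frobenius of $\fQ_k$ equals $\xi$ in $X/N$.

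If $\xi=-\rec(\beta)$ with $\beta\in U$, we can also arrange that $\fQ_k=(a)$, where $a=\beta$ in $U/N$ and $\lambda_j(a)=0$ for $j<k$.
\end{prop}

\begin{proof}
Put $K=H(\mu_N)$. Let $V$ be the group of ideles of $H$ that are units at all finite places and $N$-th powers of units above $S\cup\{\fq_1,\dots,\fq_{k-1}\}$. Take a finite abelian extension $H_1/H$ containing $K$, the class field of $H^\times V$, the field cut out by $X/N$, and the fields cut out by $\psi_1,\dots,\psi_{k-1}$. Since $\chi\neq1$, the element $\xi$ acts trivially on every abelian extension of $F$. In particular $\xi|_{H_1}\in\Gal(H_1/K)$.

Let $B_0\subset F^\times/N$ be the finite group of classes whose valuations are divisible by $N$ outside $\fq_1,\dots,\fq_{k-1}$. Let $B'\subset H^\times/N$ be the sum of $B$ and the image of $B_0$. The sum is direct because $\chi\neq1$. Define $h:B'\to\Z/N$ by $h(B_0)=0$ and $f(x)=\sum_\sigma h(\sigma x)\sigma^{-1}$ for $x\in B$.

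Complex conjugation $c\in\Gal(K/H)$ acts on $\mu_N$ by $-1$. Hence $H^1(K/H,\mu_N)=0$, and $B'$ injects into $K^\times/N$. Let $K_1/K$ be the associated Kummer extension, with group $\Hom(B',\mu_N)$. The element $c$ acts on this group by $-1$, and it acts trivially on $\Gal(H_1/K)$. Thus $K_1\cap H_1=K$.

Fix a generator $\zeta$ of $\mu_N$. By Chebotarev's theorem, infinitely many primes of $K$ of absolute degree one have Frobenius $\xi$ on $H_1$ and $\zeta^h$ on $K_1$. Choose one that is unramified over $F$, and let $\fQ_k$ and $\fq$ be the primes below it. We may assume that $\fq$ lies outside $S\cup\{\fq_1,\dots,\fq_{k-1}\}$ and is prime to a set of representatives of $B'$. Then $\fq$ splits completely in $K$ and in the fields cut out by the $\psi_j$, $j<k$. The power residue symbol defines a surjection $h_\fq:\mathcal{O}_{F_\fq}^\times\to\Z/N$ that induces $h$ on $B'$.

We next construct $\psi_k$. Let $\mathcal{C}$ be the quotient of the idele class group of $F$ by the $N$-th powers, the archimedean components, the groups $F_{\fq_j}^\times$ for $j<k$, and the local units away from $\fq$. Suppose that $u\in\mathcal{O}_{F_\fq}^\times$ is trivial in $\mathcal{C}$. Then $u$ agrees in $F_\fq^\times/N$ with an element of $B_0$. Since $h(B_0)=0$, it follows that $u$ is an $N$-th power. So $\mathcal{O}_{F_\fq}^\times/N$ injects into the finite $\Z/N$-module $\mathcal{C}$, and $h_\fq$ extends to $\mathcal{C}$. The resulting character $\psi_k$ satisfies (S2), and $\lambda_k|_B=f$.

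Finally suppose that $\xi=-\rec(\beta)$. The product of the idele $\beta$ and a uniformizer at $\fQ_k$ then lies in $H^\times V$. Its factor $a\in H^\times$ generates $\fQ_k$, equals $\beta$ in $U/N$, and is an $N$-th power above $\fq_j$ for $j<k$.
\end{proof}

\section{The proof of the main theorems}\label{s:proof}

\subsection{The proof of Theorem \ref{thm:main}}

Existence is Proposition \ref{prop:cong}.

For uniqueness, let $f_1,\dots,f_k\in E^*$ and $n\geq1$. We apply Proposition \ref{prop:Ceb} $k$ times. At the $j$-th step, take $\beta=\alpha_j$ and
\[
B=E/N\oplus\bigoplus_{i<j}R_n\,a_i,
\]
where valuations show that the sum is direct. Take $f$ to be $f_j$ on $E/N$ and zero on the $a_i$. This produces an $\alpha$-system with $\lambda_j|_E\equiv f_j\pmod N$. Therefore \eqref{eq:main} determines $\eta_\alpha(f_1\wedge\dots\wedge f_k)$ modulo every power of $p$.

(1) The form $h_i\circ\loc\circ\Phi|_M$ extends to $(y,c)\mapsto\sum_jc_jh_i(\alpha_j)$. The matrix in Definition \ref{defn:eta} is then block triangular, with determinant $\det A\cdot\det(h_i(\alpha_j))$.

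(2) The values of $\eta_\alpha$ are combinations of maximal minors of $D$. The module $\Cl=X/\rec(U)$ is a quotient of $\Cok D=X/\sum_jR\rec(\alpha_j)$. So these minors lie in $\Fitt_R^0(\Cl)$.

(3) In this case $k=d$ and $\Cok D=\Cl$. We claim that $\Phi:M\to E$ is an isomorphism. Let $(u,u')\in E\subset U\times U'$, and write $u=\sum_jc_j\alpha_j$. By \eqref{eq:v}, the map $e+\rec$ kills
\[
\Big(\sum_jc_jv_j,\ u'-\sum_jc_jr_j\Big).
\]
By Proposition \ref{prop:pres}, this pair equals $(Ay,-w(y))$ for some $y$. Then $(y,c)\in M$ and $\Phi(y,c)=(u,u')$. Thus $\Phi:M\to E$ is surjective. Since $\Cl$ is finite, $M$ and $E$ are $\Z_p$-free of the same rank, and the claim follows.

Consequently the $\tilde f_i$ in Definition \ref{defn:eta} run over all linear forms on $R^{s+d}$. Coordinate forms yield all the maximal minors of $D$, and these generate $\Fitt_R^0(\Cl)$. \qed

\subsection{The proof of Theorem \ref{thm:Fitt}}

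Let $A_n$ be the reduction of $A$ modulo $N$. Put
\[
Y=\Ker(U'/N\to\cX/N),\qquad Y_1=\Ker\big((U\times U')/N\to\cX/N\big).
\]
Since $N$ is odd, an element of $H^\times$ that is locally an $N$-th power everywhere is an $N$-th power. Class field theory therefore identifies $Y_1$ with the group of classes in $(H^\times/N)^\chi$ all of whose valuations are divisible by $N$. In particular $\#Y_1=\#(E/N)\cdot\#\Cl[N]$, and $Y$ is a finite submodule of $(H^\times/N)^\chi$.

\begin{lem}\label{lem:Y}
If $U$ is $\Z_p$-torsion-free, then $w$ induces an isomorphism $\Ker A_n\simeq Y$.
\end{lem}

\begin{proof}
Reducing Proposition \ref{prop:pres} modulo $N$ shows that $w$ maps $\Ker A_n$ onto $Y$. We also have an exact sequence
\[
0\to Y\to Y_1\to U/N\to X/N\to\Cl/N\to0.
\]
The modules $E$ and $U$ are $\Z_p$-free of the same rank, so $\#(E/N)=\#(U/N)$. Hence $\#Y=\#(X/N)=\#\Cok A_n=\#\Ker A_n$.
\end{proof}

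Let $\mathcal{R}$ be the kernel of the surjection $R^s\to\Cl$ induced by $e$. It contains the columns of $A$. The ideal $\Fitt_R^i(\Cl)$ is generated by the determinants of the $s\times s$ matrices having at most $i$ columns outside $\mathcal{R}$. Let $\mathcal{I}\subset R_n$ be the ideal generated by the $\delta_Q$ in Theorem \ref{thm:Fitt}.

Let $Q$ be a system with at most $i$ non-principal primes. In Proposition \ref{prop:der}, choose $x_j$ so that $e(x_j)$ is the Frobenius of $\fQ_j$ in $X$. If $\fQ_j$ is principal, then $x_j\in\mathcal{R}$. Laplace expansion along the first $s$ rows shows that $\delta_Q$ lies in the image of $\Fitt^i_R(\Cl)$.

For the converse, we prove the following assertion by induction on $k$; the case $k=s$ finishes the proof.
\begin{quote}
If at most $i$ of $x_1,\dots,x_k\in R^s$ lie outside $\mathcal{R}$, then every maximal minor of $(A\mid x_1,\dots,x_k)$ lies in $\mathcal{I}$ modulo $N$.
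\end{quote}
For $k=0$, this holds because $\det A=\delta_\emptyset$. Let $k\geq1$. Minors that omit some $x_j$ lie in $\mathcal{I}$ by induction. Any other minor has the form
\[
\mathfrak{m}=\pm\det\begin{pmatrix}A&(x_1,\dots,x_k)\\P&0\end{pmatrix},
\]
where the rows $P_1,\dots,P_k$ of $P$ are coordinate forms on $R^s$.

Apply Proposition \ref{prop:Ceb} $k$ times with $B=Y$. If $x_j\notin\mathcal{R}$, take $\xi=e(x_j)$. If $x_j\in\mathcal{R}$, take an element $\xi\in\rec(U)$ with the same image as $e(x_j)$ in $X$. By Lemma \ref{lem:Y}, we obtain a system $Q$ with the following properties:
\begin{itemize}
\item the Frobenius of $\fQ_j$ is $e(x_j)$ in $X/N$;
\item $\fQ_j$ is principal whenever $x_j\in\mathcal{R}$;
\item the forms $-\lambda_j\circ w$ and $P_j$ agree on $\Ker A_n$.
\end{itemize}
The second property gives $\delta_Q\in\mathcal{I}$. The first shows that \eqref{eq:frob} holds for suitable $b_{ij}$. Since $R_n$ is self-injective, the third shows that $-\lambda_j\circ w-P_j$ is a combination of the rows of $A_n$. Row operations in Proposition \ref{prop:der} now give
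\[
\delta_Q=\det\begin{pmatrix}A&(x_1,\dots,x_k)\\P&Z\end{pmatrix}
\]
for some $k\times k$ matrix $Z$ over $R_n$. Expand along the last $k$ rows. The result is $\pm\mathfrak{m}$ plus multiples of minors that omit some $x_j$. Hence $\mathfrak{m}\in\mathcal{I}$. This completes the induction and the proof of Theorem \ref{thm:Fitt}. \qed

\end{document}
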